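\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{Elliptic functions and generalized holomorphic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a generalized complex 4-manifold $M$ changes type nondegenerately along a compact connected surface $C$, that surface is an elliptic curve \cite{CG1}. Hitchin showed in \cite[Theorem 5]{H} that distinct points $x_i\in C$, weighted by non-zero numbers $\lambda_i$ of sum zero, give rise to a rank 2 generalized holomorphic bundle on $M$ with a section vanishing at the $x_i$. His proof is an analytic form of the Serre construction. It solves an equation $\bar\partial A=\sum\lambda_i\delta(x_i)$ for a current on $M$, using Serre duality for the generalized Dolbeault complex and the normal form theorem of \cite{CG2}, and the bundle must then be extended across the singularities of $A$.

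In this paper we prove the theorem by writing the bundle down. The condition $\sum\lambda_i=0$ says that there is an elliptic function $f$ on $C$ with simple poles at the $x_i$ and residues $\lambda_i$. If $z$ is a local equation for $C$, the pairs of smooth functions $(u,v)$ with
$$v\equiv fu \pmod z$$
are the sections of a rank 2 bundle. Its dual is the bundle we want, and the section is $(u,v)\mapsto u$. The one thing to explain is why $f$, which lives on $C$, has a meaning modulo $z$, and this comes from the integral formula in the Poincar\'e lemma. No global analysis on $M$ and no normal form theorem is involved. As a result $M$ need not be compact, and there is always a second section, $(u,v)\mapsto v$.

The closest earlier construction is in \cite{H} itself. For a \emph{holomorphic} Poisson surface, Section 2.2 of that paper builds a Poisson module from two sections of a line bundle on $C$, and a remark in Section 3.1 obtains the $\lambda_i$ as residues of their ratio. This is an elementary transformation of the trivial bundle in the sense of \cite{M}. We read the remark backwards, and show that the transformation can be made with no complex structure on $M$. The use of the ideal generated by $z$ in the smooth functions, and of the associated logarithmic forms, is taken from Cavalcanti and Gualtieri \cite{CG3}. The complex structure and holomorphic differential on $C$, which we rederive on the way, are also theirs \cite{CG1},\cite{CG2}. For the analytic structure of more general complex loci see \cite{BG}.

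The proof occupies Sections 3 and 4. We end by applying it to solve Hitchin's equation for $A$ explicitly.

\section{Generalized geometry}
\subsection{Definitions}

We recall the basic notions from \cite{G}. Functions, forms and vector fields are smooth and complex-valued unless we say otherwise.

A generalized complex structure is a maximal isotropic subbundle $E$ of $(T\oplus T^*)\otimes\C$, with $E\cap\bar E=0$, whose sections are closed under the Courant bracket. The pairing $\xi(Y)+\eta(X)$ of $X+\xi$ with $Y+\eta$ identifies $\bar E$ with $E^*$.

A \emph{generalized holomorphic structure} on a vector bundle $V$ is an operator $\bar\partial:C^\infty(V)\to C^\infty(V\otimes\bar E)$ which obeys the Leibniz rule and has square zero. Evaluating on sections $e=X+\xi$ of $E$, this is the same as a family of operators $D_e$ on sections of $V$, linear over functions in $e$, such that
\begin{equation}\label{flat}
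D_e(gs)=(Xg)s+gD_es,\qquad [D_e,D_{e'}]=D_{[e,e']}.
\end{equation}
A section is generalized holomorphic if every $D_e$ annihilates it. Duals and exterior powers inherit such structures just as they inherit flat connections. The vector field part of the Courant bracket is the Lie bracket, so $D_e=X$ is a generalized holomorphic structure on a trivial bundle.

\subsection{The canonical bundle}

The forms $\rho$ satisfying $(X+\xi)\cdot\rho=\iota_X\rho+\xi\wedge\rho=0$ for all $X+\xi\in E$ make up a line bundle $K$. Integrability says that a local generator satisfies $d\rho=(Y+\eta)\cdot\rho$ for some $Y+\eta$, and $d$ thereby defines a generalized holomorphic structure on $K$. Taking the degree zero part of a form gives the tautological section $\tau$ of $K^*$.

From now on $M$ has dimension four, $K$ consists of even forms, and $\tau$ vanishes nondegenerately (that is, transversally) on a connected surface $C$. We write a local generator of $K$ as
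$$\rho=z+\rho_2+\rho_4 .$$
Near a point of $C$ the function $z=\tau(\rho)$ is then the first component of a chart with values in $\C\times\R^2$. We need two standard properties of $\rho$.
\begin{itemize}
\item At points of $C$ we have $\rho_2\wedge\bar\rho_2\ne0$. This is the condition $E\cap\bar E=0$, or equivalently the non-vanishing of the Mukai pairing of $\rho$ and $\bar\rho$.
\item Off $C$ we have $\rho=ze^{\Omega}$, where $\Omega=\rho_2/z$ is closed. The formula holds because $\rho$ is a pure spinor. For closedness, write $de^\Omega=(\iota_Y\Omega+\eta)\wedge e^\Omega$ and note that the degree one part forces $\iota_Y\Omega+\eta=0$.
\end{itemize}
In particular $\tau$ is generalized holomorphic, since off $C$ it is dual to the closed form $e^\Omega$.

\section{Functions on the curve}
\subsection{The Poincar\'e lemma}

Write $\varphi\equiv\psi$ if $\varphi-\psi$ is $z$ times a smooth form. This does not depend on the choice of $\rho$. It is stronger than equality along $C$: for instance $\bar z\not\equiv0$. Contraction with $\partial/\partial z$ shows that
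\begin{equation}\label{div}
dz\wedge\psi\equiv0\quad\Longrightarrow\quad\psi=za+dz\wedge b\ \mbox{ for some smooth forms } a,b.
\end{equation}

\begin{prp}\label{poin}
On a ball about the origin in $\C\times\R^2$, suppose that $dz\wedge d\varphi\equiv0$. If $\varphi$ is a function, then $\varphi\equiv\varphi(0)$. If $\varphi$ is a $1$-form, then $dz\wedge\varphi\equiv dz\wedge dw$ for some function $w$.
\end{prp}

\begin{prf}
Let $R$ be the radial vector field, $m_t$ multiplication by $t$, and $h\psi=\int_0^1t^{-1}m_t^*(\iota_R\psi)\,dt$ the usual homotopy operator. By (\ref{div}), $d\varphi=za+dz\wedge b$. Since $\iota_Rdz=z$ and $m_t^*z=tz$,
$$h\,d\varphi=z\int_0^1m_t^*(\iota_Ra+b)\,dt-dz\wedge\int_0^1m_t^*(\iota_Rb)\,dt.$$
If $\varphi$ is a function then so is $b$, the last term is absent, and $\varphi-\varphi(0)=h\,d\varphi\equiv0$. If $\varphi$ is a $1$-form, put $w=h\varphi$. Then $dz\wedge(\varphi-dw)=dz\wedge h\,d\varphi\equiv0$.
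\end{prf}

\subsection{A coordinate}

\begin{prp}\label{coord}
Near any point of $C$ there is a function $w$ such that
\begin{equation}\label{w}
\rho_2\equiv dz\wedge dw.
\end{equation}
This condition is independent of the generator $\rho$, and near the point:
\begin{enumerate}
\item $(z,w)$ is a smooth chart with values in $\C^2$;
\item any other solution satisfies $w'\equiv w+c$ for a constant $c$;
\item $Xz\equiv0$ and $Xw\equiv0$ for every section $X+\xi$ of $E$.
\end{enumerate}
\end{prp}

\begin{prf}
The equation $d(\rho_2/z)=0$ gives $dz\wedge\rho_2=z\,d\rho_2$, off $C$ and hence everywhere. So $\rho_2=z\gamma+dz\wedge\beta$ by (\ref{div}). Now $\Omega=\gamma+z^{-1}dz\wedge\beta$, and the same equation reads $dz\wedge d\beta=z\,d\gamma$. Proposition \ref{poin} applied to $\beta$ provides $w$. Replacing $\rho$ by $g\rho$ multiplies both sides of (\ref{w}) by $g$, because $d(gz)\equiv g\,dz$.

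For the first assertion, $dz\wedge dw\wedge d\bar z\wedge d\bar w=\rho_2\wedge\bar\rho_2\neq0$ at points of $C$. For the second, apply Proposition \ref{poin} to the function $w'-w$. For the third, the degree one part of $(X+\xi)\cdot\rho=0$ is $\iota_X\rho_2=-z\xi$. Hence $(Xz)\,dw-(Xw)\,dz\equiv0$, and $dz,dw$ are part of a coframe.
\end{prf}

The restrictions of the functions $w$ are therefore charts on $C$ which differ locally by translations. They make $C$ a Riemann surface with a nowhere vanishing holomorphic differential $\alpha=dw|_C$.

A local holomorphic function $g$ on $C$ has the form $G(w)|_C$ with $G$ holomorphic, and we extend it off $C$ by
$$\tilde g=G(w).$$
\emph{Modulo $z$, the extension does not depend on $w$.} Indeed the choice $w'=w+c+za$ replaces $G(w)$ by $G(w+za)$, and $G(t')-G(t)$ is $t'-t$ times a holomorphic function of $(t,t')$. The extension clearly preserves sums and products. Finally $X\tilde g=G'(w)Xw$, so that
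\begin{equation}\label{key}
Xz\equiv0,\qquad X\tilde g\equiv0\qquad\mbox{for every section } X+\xi \mbox{ of } E.
\end{equation}

\section{The construction}
\subsection{The elliptic function}

Take distinct points $x_1,\dots,x_k\in C$ and $\lambda_i\in\C^*$ with $\sum\lambda_i=0$. We want a meromorphic function $f$ on $C$ whose only poles are simple ones at the $x_i$, with
$$\mathop{\rm Res}\nolimits_{x_i}(f\alpha)=\lambda_i.$$
If $C$ is compact then $(C,\alpha)\cong(\C/\Gamma,dw)$ for a lattice $\Gamma$. Let $w_i\in\C$ represent $x_i$ and put
$$f(w)=\sum_i\lambda_i\,\zeta(w-w_i).$$
Here $\zeta$ is the Weierstrass zeta function, whose poles are simple, of residue $1$, and lie at the lattice points. Translation by a period adds a constant to $\zeta$, so $\sum\lambda_i=0$ makes $f$ periodic.

If $C$ is not compact, $f$ exists by the Mittag-Leffler theorem: on an open Riemann surface, principal parts can be prescribed arbitrarily on a closed discrete set \cite[\S26]{F}.

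\subsection{The bundle}

Near each point of $C$ write $f=q/p$, where $p,q$ are holomorphic with no common zero. Let ${\mathcal W}$ be the sheaf on $M$ of pairs of smooth functions $(u,v)$ which, near each point of $C$, satisfy
\begin{equation}\label{W}
\tilde p\,v\equiv\tilde q\,u.
\end{equation}
This is well defined, since $(p,q)$ is unique up to a non-vanishing holomorphic factor and extensions are unique modulo $z$.

\begin{prp}\label{bundle}
${\mathcal W}$ is the sheaf of sections of a smooth rank $2$ bundle $W$, and $D_{X+\xi}(u,v)=(Xu,Xv)$ is a generalized holomorphic structure on $W$.
\end{prp}

\begin{prf}
Take $(p,q)=(1,f)$ where $f$ is finite, and $(p,q)=(1/f,1)$ near a pole. As $z$ is not a zero divisor, we read off from (\ref{W}) the following local bases of ${\mathcal W}$ over the smooth functions:
\begin{equation}\label{bases}
\begin{array}{lll}
(1,0),&(0,1)&\quad\mbox{on } M\setminus C,\\[2pt]
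(1,\tilde f),&(0,z)&\quad\mbox{near a point of } C \mbox{ other than the } x_i,\\[2pt]
(z,0),&(\tilde p,1)&\quad\mbox{near } x_i.
\end{array}
\end{equation}
So ${\mathcal W}$ is locally free of rank 2.

If $\tilde pv-\tilde qu=za$, then applying $X$ and using (\ref{key}) gives $\tilde p\,Xv-\tilde q\,Xu\equiv0$. Thus $D_e$ preserves ${\mathcal W}$. Linearity in $e$ and the identities (\ref{flat}) hold on all pairs of functions, and so in particular on ${\mathcal W}$.
\end{prf}

\subsection{The sections}

Let $V=W^*$. The maps
$$s_1(u,v)=u,\qquad s_2(u,v)=v$$
are sections of $V$. They commute with every $D_e$, so they are generalized holomorphic. In the bases dual to (\ref{bases}), the components of $s_1$ are respectively
$$(1,0),\qquad(1,0),\qquad(z,\tilde p).$$
Since $p=1/f$ has a simple zero at $x_i$, the pair $(z,\tilde p)$ is a chart centred there. Hence $s_1$ vanishes exactly at the $x_i$, and does so nondegenerately.

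It remains to see how the bundle records the $\lambda_i$. On the bases (\ref{bases}), $s_1\wedge s_2$ takes the values $1,z,z$, while $\tau(\rho)=z$. So $s_1\wedge s_2\mapsto\tau$ extends across $C$ to an isomorphism
$$\Lambda^2V\cong K^*,$$
under which the exterior product of the basis of $W$ near $x_i$ corresponds to $\rho$. It respects the generalized holomorphic structures off $C$, where it matches two generalized holomorphic trivializations, and therefore everywhere by continuity.

This isomorphism makes the determinant of $ds_1$ at a zero into a number, as on a complex surface: it is the ratio of $dz\wedge d\tilde p$ to $\rho_2$. At $x_i$ we have $dp=\lambda_i^{-1}\alpha$, so by (\ref{w})
$$dz\wedge d\tilde p=\lambda_i^{-1}dz\wedge dw=\lambda_i^{-1}\rho_2 .$$
We have proved Hitchin's theorem, in the following form.

\begin{thm}\label{main}
Let $M$ be a generalized complex $4$-manifold, compact or not, whose tautological section $\tau$ vanishes nondegenerately on a connected set $C$. Let $x_1,\dots,x_k\in C$ be distinct and let $\lambda_1,\dots,\lambda_k\in\C^*$ have sum zero. Then there is a rank $2$ generalized holomorphic bundle $V$ with $\Lambda^2V\cong K^*$, and a generalized holomorphic section $s_1$ whose zeros are precisely the $x_i$. These zeros are nondegenerate, with $\det ds_1(x_i)=\lambda_i^{-1}$. Moreover $V$ has a second generalized holomorphic section $s_2$ with $s_1\wedge s_2=\tau$.
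\end{thm}

\begin{rmks}
1. For compact $C$ the data determine $f$ up to a constant $c$. The map $(u,v)\mapsto(u,v+cu)$ identifies the sheaves for $f$ and $f+c$, preserving $s_1$ and $s_1\wedge s_2$. So the pair $(V,s_1)$ we have built depends only on the $x_i$ and $\lambda_i$.

\noindent 2. Off $C$ a generalized holomorphic structure is a flat connection. In \cite{H} its holonomy is shown to be upper triangular. Here it is trivial, because $s_1,s_2$ is a flat basis.

\noindent 3. If $C$ is disconnected one chooses $f$ on each component, and needs only that the $\lambda_i$ sum to zero on each compact one.
\end{rmks}

\section{An application}

The current whose existence is the main step in \cite{H} can now be given by a formula. This is not needed for Theorem \ref{main}, but it shows that the two constructions agree.

Choose a Hermitian metric on $V$ for which our basis is unitary near each $x_i$. Away from these points, exterior product with $s_1$ identifies $s_1^\perp$ with $K^*$. Then $V=1\oplus K^*$ and
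$$\bar\partial(a,b)=(\bar\partial a+Ab,\bar\partial b)$$
for a smooth section $A$ of $K\otimes\bar E$. We regard $A$ as a differential form by Clifford multiplication, and orient $M$ near $x_i$ by the chart $(z,w)$.

\begin{prp}
Let $F=\langle s_2,s_1\rangle/|s_1|^2$. Then $A=-dF\wedge e^\Omega$ off $C$. The form $A$ is locally integrable on $M$, and as a current
$$dA=-4\pi^2\sum_i\lambda_i\,\delta(x_i).$$
\end{prp}

\begin{prf}
In the splitting we have $s_2=(F,\tau)$, so $\bar\partial s_2=0$ gives $A\tau=-\bar\partial F$. This is the stated formula, since $\tau$ is dual to $e^\Omega$. By continuity $A$ is closed away from the $x_i$.

Near $x_i$ use the chart $(z_1,z_2)=(z,\tilde p)$ and put $r^2=|z_1|^2+|z_2|^2$. Then $s_1=(z_1,z_2)$, $s_2=(0,1)$ and $F=\bar z_2/r^2$. By (\ref{w}), $\Omega=z^{-1}dz\wedge dw+\theta$ with $\theta$ smooth and closed. Substituting,
$$A=\frac{dw}{dz_2}\,A_0-d(Fe^\theta),\qquad A_0=\frac{1}{r^4}\,dz_1\wedge dz_2\wedge(\bar z_2\,d\bar z_1-\bar z_1\,d\bar z_2).$$
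As $F=O(r^{-1})$ and $dF=O(r^{-2})$, the term $d(Fe^\theta)$ is integrable and exact as a current. The form $A_0=O(r^{-3})$ is a multiple of the Bochner--Martinelli kernel. It is closed off the origin and has integral $-4\pi^2$ over the unit sphere, so $dA_0=-4\pi^2\delta(0)$. Finally $dw/dz_2$ is a holomorphic function of $z_2$ with value $\lambda_i$ at the origin.
\end{prf}

Up to the constant $-4\pi^2$, the $\bar\partial$-component of this identity is the equation solved by duality in \cite{H}.

\begin{rmk}
One is free to add to $A$ a smooth $\bar\partial$-closed section $A'$ of $K\otimes\bar E$. On $V$ this replaces $\bar\partial s$ by $\bar\partial s+A'(s_1\wedge s)\,s_1$, which is visibly smooth at the $x_i$ and leaves $s_1$ generalized holomorphic. This is how the bundles with upper triangular holonomy arise from ours.
\end{rmk}

\begin{thebibliography}{9}
\bibitem{BG} M. Bailey and M. Gualtieri, {\it Local analytic geometry of generalized complex structures}, arXiv:1403.6909.
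\bibitem{CG1} G. R. Cavalcanti and M. Gualtieri, {\it A surgery for generalized complex structures on 4-manifolds}, J. Differential Geom. {\bf 76} (2007), 35--43.
\bibitem{CG2} G. R. Cavalcanti and M. Gualtieri, {\it Blow-up of generalized complex 4-manifolds}, J. Topol. {\bf 2} (2009), 840--864.
\bibitem{CG3} G. R. Cavalcanti and M. Gualtieri, {\it Stable generalized complex structures}, Proc. London Math. Soc. {\bf 116} (2018), 1075--1111.
\bibitem{F} O. Forster, {\it Lectures on Riemann surfaces}, Graduate Texts in Mathematics {\bf 81}, Springer (1981).
\bibitem{G} M. Gualtieri, {\it Generalized complex geometry}, Ann. of Math. {\bf 174} (2011), 75--123.
\bibitem{H} N. Hitchin, {\it Poisson modules and generalized geometry}, arXiv:0905.3227.
\bibitem{M} M. Maruyama, {\it Elementary transformations in the theory of algebraic vector bundles}, in Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. {\bf 961}, Springer (1982), 241--266.
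\end{thebibliography}

\end{document}
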